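\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\dir}[1]{\overrightarrow{#1}}

\title{Angle-Monotone Graphs: Optimal Size for Three Hops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in the plane is \emph{angle-monotone of width $90^\circ$} if no two of
its edge vectors form an obtuse angle.

We prove that any $n$ points in the plane can be joined by $O(n\log\log n)$
edges so that every two of them are connected by such a path with at most three
edges. No Steiner points are used, and the bound is optimal for three hops.
Lubiw and Mondal obtained $O(n^2\log\log n/\log n)$ edges with no limit on the
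number of hops. We also observe that the optimal size for two hops is
$\Theta(n\log n)$.
\end{abstract}

\section{Introduction}

A good network on a set of points has few edges, and joins each pair of points
by a path that is short, has few hops, and keeps approaching its destination.
Angle-monotonicity captures the first and last of these properties. A path is
\emph{angle-monotone of width $\gamma$} if its edge vectors lie in a closed cone
of angle $\gamma$, and a geometric graph is angle-monotone of width $\gamma$ if
it has such a path between any two vertices~\cite{B}. When we omit the width, it
is $90^\circ$. Such paths have stretch factor at most $\sqrt2$, and they are
self-approaching in both directions, that is,
\emph{increasing-chord}~\cite{DFG}. We ask how many edges are needed if the
paths must also have very few hops.

\paragraph{Sparse Angle-Monotone Graphs}
Dehkordi, Frati and Gudmundsson~\cite{DFG} showed that Gabriel triangulations
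are angle-monotone, which gives linear size if Steiner points are allowed.
Without Steiner points they achieved $O(n\log n)$ edges for points in convex
position. For arbitrary point sets, Lubiw and Mondal~\cite{LM} achieved
$O(n^2\log\log n/\log n)$ edges and asked for a better bound. Theirs is the best
published bound that we know of; see also the recent account in~\cite{BKM}.
For the larger width $90^\circ+\alpha$ they gave one graph with $O(n/\alpha)$
edges, and another with $O(n^{3/2}/\alpha)$ edges in which two hops suffice.

\paragraph{Spanners with Few Hops}
On a line, monotone paths with two and three hops require $\Theta(n\log n)$ and
$\Theta(n\log\log n)$ edges, respectively~\cite{AS,BTS}. The same sizes are
optimal for Euclidean spanners of any fixed stretch slightly above
$1$~\cite{ADMSS,LMS}. A spanner path, however, may begin and end with short
steps in arbitrary directions, and an angle-monotone path may not.

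\paragraph{Contributions} We show that the bounds for the line hold for
angle-monotone graphs in the plane.

\textbf{1.} Every set of $n$ points admits a graph with $O(n\log\log n)$ edges
in which every pair is joined by an angle-monotone path with at most three edges
(Theorem~\ref{thm:main}). This is our main result, and the bound is optimal.

\textbf{2.} For paths with at most two edges the optimal bound is
$\Theta(n\log n)$ (Theorem~\ref{thm:two}). This is much easier.

\medskip
For the main result we attach each point to a few points of a sample, so that
any pair whose diametral disk meets the sample can be routed through two sample
points (Section~\ref{sec:sample}). We then use $O(\log\log n)$ random samples
(Section~\ref{sec:three}), analyzed by the method of Clarkson and
Shor~\cite{CS}. Two other ideas are borrowed. Rotating a wedge until a path
changes sides comes from the proofs for Gabriel triangulations~\cite{DFG,LO},
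and the flow on Delaunay triangles comes from surface
reconstruction~\cite{E,GJ}.

\section{Angle-Monotone Paths Through a Sample}
\label{sec:sample}

In this section $S$ is a set of $n$ points, and $F$ consists of six points near
the corners of a huge regular hexagon centered at a point of $S$. We assume that
the coordinates of $S\cup F$ are algebraically independent; this assumption is
removed in Section~\ref{sec:three}. Fix a \emph{sample} $R$ with
$F\subseteq R\subseteq S\cup F$.

We will give each $p\in S\setminus R$ a set $N(p)\subseteq R$ of \emph{hubs}.
A pair $p,q$ is \emph{served} if $p,u,v,q$ is angle-monotone for some
$u\in N(p)$ and $v\in N(q)$, possibly with $u=v$. Let $D(p,q)$ be the closed
disk with diameter $pq$. Our goal is to serve every pair for which $D(p,q)$
meets $R$.

A \emph{wedge} is a closed $90^\circ$ cone at the origin. Given a wedge $W$,
write $x\preceq y$ if $y-x\in W$. A path is angle-monotone exactly when it is
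increasing for some wedge. We have $x\preceq z\preceq y$ for some wedge exactly
when $z\in D(x,y)$. Thus a common hub in $D(p,q)$ serves $p,q$, and no
angle-monotone path between points of $S$ uses $F$.

We fix a sufficiently small constant $\eps>0$. The constants in $O(\eps)$ and
$O(\sqrt\eps)$ are absolute; counts of hubs may depend on $\eps$.

\subsection{Flows and Channels}

Let $F\subseteq X\subseteq S\cup F$, and let $\DT(X)$ be the Delaunay
triangulation. A point $x$ \emph{sees an edge $lr$ obtusely} if
$\angle lxr>90^\circ$. We use three elementary facts.
\begin{itemize}
\item[(D1)] If a disk meets the segment $xy$ and has neither $x$ nor $y$ in its
interior, then its cap on the side of $xy$ away from its center lies in
$D(x,y)$. Hence an edge that crosses the segment between two vertices $x,y$ has
an endpoint in $D(x,y)$.
\item[(D2)] For vertices $x,y$ on opposite sides of an edge $lr$, we have
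$\angle lxr+\angle lyr<180^\circ$. On each side, the angle is largest at the
apex of the incident triangle.
\item[(D3)] If $x\preceq y$ and an edge crosses $xy$, then either $y$ sees the
edge obtusely or the edge has an endpoint $z\preceq y$.
\end{itemize}

The \emph{flow} from a triangle repeatedly crosses the longest side of the
current triangle, as long as that triangle is obtuse and that side is not on the
hull. By (D2) the crossed edges get longer, so the flow ends, at a triangle
called the \emph{root}. An edge is \emph{Gabriel} if no vertex sees it obtusely.
Two triangles that share a non-Gabriel edge have the same root. When a flow
enters a triangle through an edge $f$, the opposite vertex is a \emph{leap} if
it is at distance at least $\eps|f|$ from both ends of $f$.

Suppose a triangle $xlr$ is obtuse at $x\in S$, with $l$ to the left
(counterclockwise) of $r$ as seen from $x$. We walk away from $x$, keeping a
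current edge and its \emph{window}. The window is an open cone at $x$, wider
than $90^\circ$, whose rays all cross the current edge before meeting a vertex.
We start with the edge $lr$ and the cone between $l$ and $r$; the \emph{left
chain} starts with $l$ and the \emph{right chain} with $r$. Each step
\emph{finds} the third vertex $w$ of the triangle beyond the current edge.
\begin{itemize}
\item If $w$ is outside the window, the window is unchanged.
\item If the ray $xw$ splits the window and one part is wider than $90^\circ$,
that part becomes the window. We append $w$ to the left or right chain,
according to which boundary of the new window contains it.
\item Otherwise the walk stops, and $w$ is its \emph{terminal vertex}.
\end{itemize}
In the first two cases the next edge is the side through which the window leaves
the triangle. The edges visited form a \emph{channel} of $x$. Since $x$ sees
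them obtusely, none is on the hull, and by (D2) the walk follows the flow.
Channels have the following properties, and their mirror images.
\begin{itemize}
\item[(C1)] Let $b$ be on the left chain. If a vertex $y$ is clockwise of $b$,
but not clockwise of the last vertex of that chain, then $b\in D(x,y)$. In
particular, distances from $x$ increase along the chain.
\item[(C2)] If $c$ is the circumcenter of a triangle incident to a channel edge,
and $x+W$ lies in the closure of that edge's window, then $c\in x+W$.
\item[(C3)] If an edge $f$ cuts from $x+W$ a triangle containing no vertex but
$x$, then $f$ is on a channel of $x$, and its window contains the rays of $x+W$.
\end{itemize}
For (C1), apply (D1) to $xy$ and the first channel edge $br'$ at $b$, noting
that $\angle yxr'>90^\circ$. For (C2), both ends $z$ of the edge satisfy
$(c-x)\cdot(z-x)>0$, and they lie on opposite sides of $x+W$. For (C3), neither
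a neighbor of $x$ nor a vertex found before $f$ can lie in $x+W$, since $f$
crosses no triangle.

Divide each chain into $O(1/\eps)$ consecutive \emph{classes}, each spanning an
angle of at most $\eps$ at $x$. Divide a class with first vertex $a$ into at
most two \emph{groups}: the vertices within distance $2|xa|$ of $x$, and the
rest. The first and last vertices of the groups are the \emph{markers}.

Each channel also has a \emph{middle vertex}. Let $T$ be the triangle in which
the terminal vertex $w$ is found. If $T$ is obtuse, the middle vertex is $w$.
If $T$ is acute, rotate a ray at $x$ from the circumcenter of $T$ towards $w$,
and take the first vertex $z$ such that $xz$ crosses no Gabriel edge. This
vertex exists because $w$ qualifies. By (C2), the middle vertex lies in every
cone $x+W$ contained in the closed final window.

\subsection{Hubs}

Let $K$ be a large constant depending on $\eps$, and partition the directions
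into 360 cones of $1^\circ$. Obtain a graph $H(X)$ from $\DT(X)$ as follows.
Join each vertex $x$ of each triangle to the vertices of the triangle's root.
Also join $x$, in each of the 360 cones at $x$, to the first $K$ leaps of the
triangle's flow that lie in that cone. Finally, join each $x\in X\cap S$ to the
terminal vertices of its at most three channels. The graph $H(X)$ has $O(|X|)$
edges.

For $p\in S\setminus R$, let $d(p)$ be its degree in $H(R\cup\{p\})$. The
\emph{pointers} of $p$ are its neighbors, markers and middle vertices in
$\DT(R\cup\{p\})$. Its \emph{home triangles} are the triangles incident to it
there, and the $O(1)$ triangles in which its markers and terminal vertices are
found. We put the following points in $N(p)$.
\begin{itemize}
\item[(H1)] Its neighbors in $H(R\cup\{p\})$, its pointers, and the vertices in
$R$ of its home triangles.
\item[(H2)] The vertices of the root, in $\DT(R)$, of every triangle of $\DT(R)$
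whose interior meets a segment from $p$ to a pointer.
\end{itemize}
These are $O(d(p))$ points. Indeed, inserting $p$ destroys $O(d(p))$ triangles,
and the surviving triangles along one segment in (H2) share a root, because the
segment crosses no Gabriel edge of $\DT(R\cup\{p\})$. Three further kinds of
hubs are added in Section~\ref{sec:tight}.

Now fix $p,q\in S\setminus R$ such that $D(p,q)$ meets $R$. If $pq$ is an edge
of $\DT(R\cup\{p,q\})$, then by (D2) an incident triangle has its apex in
$D(p,q)$, and this apex is a common hub. So assume that $pq$ crosses edges
$e_1,\dots,e_m$ of that triangulation, passing through triangles
$\Delta_0,\dots,\Delta_m$ in order from $p$ to $q$. All of these triangles but
$\Delta_m$ belong to $\DT(R\cup\{p\})$, and all but $\Delta_0$ belong to
$\DT(R\cup\{q\})$. By (D1),
\begin{equation}\label{eq:common}
\text{$p,q$ is served if both ends of some $e_k$ lie in $N(p)\cap N(q)$.}
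\end{equation}

Call $q$ \emph{visible from $p$} if $e_1,\dots,e_m$ begin a channel of $p$ and
$q$ lies in the window of $e_m$. We treat invisible and visible pairs
separately, and reduce both to one configuration. Call the pair \emph{tight} if,
possibly after a reflection and an exchange of $p$ and $q$, some edge
$f=e_k=lr$, with $l$ to the left of $\dir{pq}$, has these properties.
\begin{itemize}
\item[(T1)] The edge $f$ is on a channel of $p$. Some group of the left chain
has its first vertex $b$ found before $f$ is crossed, and its last vertex $u$
found after. The vertex $b$ is to the left of $\dir{pq}$.
\item[(T2)] $\Delta_k$ is a home triangle of $q$, and $q$ sees
$e_{k+1},\dots,e_m$ obtusely. If $k<m$, then $q$ is to the left of $\dir{pu}$.
\item[(T3)] $\angle qlr>90^\circ$, $\angle lqr\ge90^\circ-O(\eps)$,
$\angle plr=O(\eps)$ and $\angle lpu=O(\eps)$.
\end{itemize}

\subsection{Rotating the Wedge}

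In this subsection neither of $p,q$ is visible from the other. For each wedge
$W$ containing $q-p$, we declare one or two pointers in $p+W$ \emph{admissible}.

If $\Delta_0$ has an acute angle at $p$, then an end of $e_1$ lying in $p+W$ is
admissible unless the other end is nearer to $p$ and interior to $p+W$.

Otherwise consider the channel that starts at $\Delta_0$. If $p+W$ contains
markers of the left chain, the first of them is admissible. If that marker is on
the left boundary of $p+W$, the next marker of the chain, if there is one, is
admissible too. The right chain is treated symmetrically. The middle vertex is
admissible if $p+W$ lies in the closed final window.

Every $W$ has an admissible pointer, and each pointer is admissible for a closed
set of wedges. Admissible pointers of $q$ are defined in the same way, using
$q-W$.

\begin{lemma}\label{lem:switch}
If two pointers of $p$ are admissible for $W$, and $y\in R$ lies strictly
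between their rays from $p$, then $p\preceq z\preceq y$ for some $z\in N(p)$.
\end{lemma}
\begin{proof}
We work in $\DT(R\cup\{p\})$, with $p$ the origin and $W$ the first quadrant.
Up to reflection there are three cases.

\textbf{Case 1:} The pointers are the ends $l,r$ of $e_1$. The nearer one, say
$l$, is on the boundary of $W$. If $\Delta_0$ is obtuse, it is obtuse at $l$, so
$l\preceq r$; since $py$ crosses $lr$, we get $l\preceq y$.

Suppose $\Delta_0$ is acute. Take $y'\preceq y$ minimal among the points of $R$
in the closed angle $lpr$. We may assume $y'\ne l,r$. No edge crossing $py'$ has
an end $s\preceq y'$. For $s$ would lie outside the angle, so the edge would
meet the ray $pl$, say, at a point $\preceq y'$. As the edge cannot cross $pl$,
this would give $l\preceq y'$. By (D3) and (D2), the flow follows $y'p$ from a
triangle at $y'$ to the root $\Delta_0$. Hence $y'\in N(p)$.

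\textbf{Case 2:} The pointers are consecutive markers of the left chain. The
first, $b$, is on the vertical axis, and $b\in D(p,y)$ by (C1). Hence
$b\preceq y$.

\textbf{Case 3:} The pointers are the last vertex $b$ of the left chain, on the
vertical axis, and the middle vertex $z$. Let $lr$ be the last channel edge,
with $l$ on the left, let $w$ be the terminal vertex, and let $c$ be the
circumcenter of $T=lrw$. Let $y$ be the most counterclockwise counterexample.
Then $y$ is lower than $b$, which is no higher than $l$. So $l\notin D(p,y)$,
and by (D1) $y$ is clockwise of $c$. Therefore the rays $pc$ and $py$ leave $T$
through $lw$.

Neither $l\preceq y$ nor $w\preceq y$, so $y$ sees $lw$ obtusely. By (D2), $T$
has acute angles at $r$ and at $w$. Its angle at $l$ is acute too, since
otherwise $c$ would be beyond $rw$ and the ray $pc$ would leave through $rw$.
By the definition of $z$, the segment $py$ crosses a Gabriel edge. Let $ss'$ be
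the first one, with $s$ on the left, and let $o$ be the crossing point. By (D3),
$s\preceq y$ or $s'\preceq y$; in particular $o$ is beyond $lw$.

If $s\preceq y$, then $s$ lies in the triangle that $lw$ cuts from $y-W$. This
triangle is interior to $W$, as $y$ is lower than $b$. So $s$ is a
counterexample counterclockwise of $y$, a contradiction.

If $s'\preceq y$, rotate the ray $py$ clockwise until it meets a vertex $s''$ in
the triangle $pos'$. No Gabriel edge crosses $ps''$, since it would also have to
cross $po$ or $os'$. So $z$ comes no later than $s''$ in the rotation. As $pz$
does not cross $ss'$, the vertex $z$ lies in the triangle $pos'$. Hence
$z\preceq y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rotate}
If $p,q$ is not served, then for some wedge there are admissible pointers $u$ of
$p$ and $v$ of $q$ such that $pu$ crosses $qv$.
\end{lemma}
\begin{proof}
Suppose not. Place $p$ at the origin and $q$ directly above it, and let $\xi$
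denote the horizontal coordinate. Admissible pointers never satisfy
$u\preceq v$, so $u\ne v$ and $\xi(u)\ne\xi(v)$. When $W$ is the first quadrant
we have $\xi(u)>\xi(v)$, and when it is the second we have the reverse. By
closedness, some wedge in between admits both signs. Changing one pointer at a
time, and using symmetry, we obtain admissible $u_1,u_2,v$ with
$\xi(u_1)<\xi(v)<\xi(u_2)$ and $\xi(v)>0$.

Since $qv$ does not cross $pu_2$, the point $v$ is above $pu_2$. If $u_1$ were
clockwise of $v$ as seen from $p$, then $\dir{u_1v}$ would lie between
$\dir{pq}$ and $\dir{pu_1}$, giving $u_1\preceq v$. So $v$ is between the rays
$pu_1$ and $pu_2$. By Lemma~\ref{lem:switch} the pair is served, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:invisible}
If neither of $p,q$ is visible from the other, the pair is served or tight.
\end{lemma}
\begin{proof}
Take $W,u,v$ from Lemma~\ref{lem:rotate}, and let $o=pu\cap qv$. While a window
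of $p$ contains $q$, the channel follows $e_1,e_2,\dots$, and by invisibility
this ends before $e_m$. So $u$ has one of three types.
\begin{itemize}
\item[(a)] It is a middle vertex whose channel ends in an acute triangle
$\Delta_h$, $1\le h<m$.
\item[(b)] It is an end of $e_1$ (put $h=0$), or it is a marker or terminal
vertex found in some $\Delta_h$, $1\le h<m$, from a window containing $q$. In
the latter case, the closure of that window contains a copy of $p+W$ rotated
about $p$ by at most $\eps$.
\item[(c)] It is the last vertex of a group. The first vertex of the group, a
boundary ray of $p+W$, $q$ and $u$ appear in this order around $p$, within an
angle $\eps$.
\end{itemize}
Indeed, a marker fails (b) only if $q$ precedes the marker's chain predecessor
in angular order. Then this predecessor is not a marker, and (c) holds. The same
classification applies to $v$.

Suppose $u$ has type (a). If $o$ comes before $\Delta_h$ on $pu$, then $oq$,
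which lies in $p+W$, crosses $e_h$ into $\Delta_h$. Otherwise $o$ is in a
triangle of $\DT(R)$ with root $\Delta_h$, as $pu$ crosses no Gabriel edge.
Either way (H2) puts the vertices of $\Delta_h$ in $N(q)$, and
\eqref{eq:common} applies. So assume that neither pointer has type (a).

Suppose both have type (b), with $u$ found in $\Delta_h$ and $v$ in $\Delta_k$,
where $k=m$ if $v$ is an end of $e_m$. Then $p$ sees $e_1,\dots,e_h$ obtusely
and $q$ sees $e_{k+1},\dots,e_m$ obtusely, so $h\le k$ by (D2). The segment $pu$
runs through $\Delta_0,\dots,\Delta_h$ and $qv$ through
$\Delta_k,\dots,\Delta_m$. Since they cross, $h=k$, and \eqref{eq:common}
applies to this common home triangle.

By symmetry, it remains to treat $u$ of type (c) on a left chain. Then $u$ and
$v$ are to the right of $\dir{pq}$. The boundary of $q-W$ on that side is within
$\eps$ of $\dir{qp}$, and the other boundary is at least $90^\circ-\eps$ away.
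So $\angle pqv\le\eps$, and $v$ has type (b), found in some $\Delta_k$. Write
$f=e_k=lr$ with $r=v$. Then (T2) holds.

Inside the triangle $pqr$, the segment $po$ crosses $f$, so $f$ is a channel
edge crossed before $u$ is found. Let $b$ be the first vertex of the group of
$u$. The window of the first channel edge at $b$ contains $q$, so this edge is
some $e_h$, and $h\le k$ as above. This gives (T1).

Since $\angle upr>90^\circ$, we have $\angle qpr>90^\circ$. By (D2), $p$ is
outside the circle through $l,q,r$, so $\angle qlr>90^\circ$. We claim that
$\angle lqp\ge90^\circ-2\eps$. If $k<m$, this holds because $l$ is outside the
window described in (b). If $k=m$ and $\angle lqr>90^\circ$, it is immediate.
Otherwise $l$ is not interior to $q-W$, because $|ql|<|qr|$ and $r$ is
admissible. This proves the claim. In the triangle $plq$ we now have
$\angle lpq+\angle plr\le2\eps$, which gives (T3).
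\end{proof}

\subsection{Visible Pairs}

\begin{lemma}\label{lem:step}
Let $lr$ be a channel edge of $p$ that crosses $pq$, with $l$ on the left and
$\angle qlr>90^\circ$. Let $b$ be a vertex of the left chain, found before $lr$
is crossed and lying to the left of $\dir{pq}$. If
$\dir{pb}\cdot\dir{lq}\ge0$, then $p,b,l,q$ is angle-monotone. This inequality
holds whenever $\dir{pb}$ is clockwise of $\dir{rl}$.
\end{lemma}
\begin{proof}
The directions $\dir{rl},\dir{pl},\dir{pq},\dir{lq}$ occur in clockwise order
within $90^\circ$. This proves the last statement and the case $b=l$. If $l$ is
counterclockwise of $b$, then $b$ is in the triangle $plr$, because $pb$ does
not cross $lr$. So $\dir{bl}$ and $\dir{pb}$ lie in the same range of
directions. If $l$ is clockwise of $b$, then $b\in D(p,l)$ by (C1). So both
$\dir{bl}$ and $\dir{lq}$ are clockwise of $\dir{pb}$ by at most $90^\circ$.
\end{proof}

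\begin{lemma}\label{lem:visible}
If $q$ is visible from $p$, the pair is served or tight.
\end{lemma}
\begin{proof}
By \eqref{eq:common} we may assume $m\ge2$. In $\DT(R\cup\{q\})$ the flow from
$\Delta_1$ passes through $\Delta_2,\dots,\Delta_m$. If $\Delta_m$ is acute, it
is the root, and \eqref{eq:common} applies to $e_1$. Otherwise write $e_m=lr$.
The angle at $q$ is acute by (D2), so we may assume $\angle qlr>90^\circ$, with
$l$ on the left.

\textbf{Case 1:} $|ql|\ge\eps|lr|$, so $q$ is a leap. Consider the leaps along
$\Delta_1,\dots,\Delta_m$. Let $y$ be the leap opposite $e_s$ in $\Delta_s$, let
$z$ be the obtuse corner of $\Delta_s$, and let $g$ be its longest side. Then
$|g|^2\ge(1+\eps^2)|e_s|^2$. Since $p$ sees $e_s$ obtusely,
$\angle pzy\ge90^\circ$, so $|py|\ge|zy|\ge\eps|g|/2$. If $s<m$, also
$|py|\le|g|$. Hence there is a constant $K_0$ such that advancing by $K_0$ or
more leaps multiplies the distance from $p$ by more than $100$, and all leaps
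after the first $K_0$ are at distance more than $100|e_1|$. Set $K=2K_0+1$.

Let $y$ be the last leap with $\angle ypq\le10^\circ$ and $|py|\le|pq|/10$. If
there is none, let $y$ be an end of $e_1$ in $D(p,q)$. Consider the leaps after
$y$ and before $q$, except for the first $K_0$ and the last $K_0$. Each such
leap $y'$ satisfies $100|py|<|py'|<|pq|/100$. It cannot lie in the $1^\circ$
cone at $y$ that contains $q$, since then $\angle y'pq\le10^\circ$. Thus $q$ is
among the first $K$ leaps in that cone, and $y\in N(q)$.

If $y\in N(p)$, it is a common hub in $D(p,q)$. Otherwise $y$ is a leap, and
the first leap $y_0$ in its cone at $p$ is a hub of $p$ with
$|py_0|<|py|/100$. All edges of $p,y_0,y,q$ are then within $12^\circ$ of
$\dir{pq}$, so the pair is served.

\textbf{Case 2:} $|ql|<\eps|lr|$. Consider the group of the chain vertex on the
left boundary of the window of $e_m$, and let $b,u$ be its first and last
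vertices. If $u$ is found before $e_m$ is crossed, Lemma~\ref{lem:step} serves
the pair through $u$ and $l$. Otherwise (T1) and (T2) hold with $k=m$. By
Lemma~\ref{lem:step} we may assume $\dir{pb}\cdot\dir{lq}<0$. Then
$\dir{pb},\dir{rl},\dir{pl},\dir{pu}$ occur in clockwise order within an angle
$\eps$, and $\angle qlr<90^\circ+\eps$. As $\angle qrl=O(\eps)$, (T3) follows.
\end{proof}

\subsection{Tight Pairs}
\label{sec:tight}

Consider a tight pair, with $f=lr$, $b$ and $u$ as in (T1)--(T3). Put $p$ at the
origin and $u$ on the positive vertical axis. Let $L=|pq|$, and write
$x\approx y$ if $|xy|=O(\eps)L$. Since $\angle lpr>90^\circ$, (T3) gives
$r\approx p$ and $l\approx q\approx(0,L)$. Each channel edge up to $f$ joins the
second quadrant to the fourth, and cuts from the first quadrant a triangle with
no point of $R$. Let $A$ be the triangle cut by $f$.

Applying (D2) with $p$ or $q$, we find that every $z\in R\setminus\{l,r\}$ has
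$\angle lzr\le90^\circ+O(\eps)$. This has the following consequences for such
points $z$.
\begin{itemize}
\item[(L1)] If $z$ is in the triangle $plr$, then $z\approx p$. If $z$ is in the
triangle $qlr$, then $z\approx q$.
\item[(L2)] If $z$ is in the closed second quadrant and beyond the line of $f$,
then $\angle zrl=O(\eps)$, and so $|pz|\ge(1-O(\eps))L$. This applies to $u$.
\item[(L3)] If $\angle zpu\le\eps$, then $z\approx p$ or
$|pz|\ge(1-O(\eps))L$.
\end{itemize}
In particular, either $b\approx p$ or $|pb|\ge(1-O(\eps))L$. For the first case
we give each $q\in S\setminus R$ another $O(d(q))$ hubs.
\begin{itemize}
\item[(H3)] Take any vertex $r\ne q$ of a home triangle of $q$, and either side
of the line $qr$. For $y$ on that side with $\angle qyr>90^\circ$, let $T(y)$ be
the triangle with vertices $q$, $y$ and a point of $qr$ that has a right angle
at $y$. Call such a point $y\in R$ \emph{free} if $\angle yqr\le10^\circ$ and
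$T(y)\cap R=\{y\}$. Add the free point maximizing $\angle yqr$, if one exists.
\end{itemize}

\begin{lemma}\label{lem:near}
A tight pair with $b\approx p$ is served.
\end{lemma}
\begin{proof}
Since $|pu|>2|pb|$, the group of $b$ is the second in its class. So the first
vertex $a$ of the class satisfies $2|pa|<|pb|$. It is a hub of $p$, to the left
of $\dir{pq}$. Call a vector \emph{steep} if it is zero or within $O(\eps)$ of
the upward direction.

Let $z=(0,L/2)$, and let $x$ be the point of $R$ in the triangle $pbz$ that
minimizes $\angle xzp$. By (C1), $|px|\ge|pb|$, so $\dir{ax}$ is steep. By (L3)
and (L2), $x\approx p$ and $x$ is on the same side of $f$ as $p$. Let $W'$ be
the wedge with left boundary $\dir{xz}$. If $x$ has height $h$, the right
boundary of $x+W'$ descends with slope $O(\eps h/L)$, so it meets $f$ before it
meets the horizontal axis. Thus $f$ cuts from $x+W'$ a triangle contained in the
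union of $A$ and the triangle $pxz$. By (C3), $f$ is on a channel of $x$ in
$\DT(R\cup\{q\})$, with the rays of $x+W'$ in its window.

We apply (H3) to $r$ and the side containing $l$ and $x$. Note that
$\angle xqr=O(\eps)$. We claim that the pair is served or there is a free point
$x'$ with $\dir{xx'}$ steep.

Suppose $q\in x+W'$. Then $q$ is to the right of $\dir{pu}$, so $k=m$ by (T2),
and the channel of $x$ finds $q$ just beyond $f$. If $q$ is terminal, then
$x\in N(q)$, and all edges of $p,a,x,q$ are steep. Otherwise the channel
continues across the longest side $qr$. So $q$ joins the left chain, and $x$
itself is free.

Suppose instead that $q$ is to the left of $x+W'$. Then $\angle qxr>90^\circ$.
Since $y\in T(x)$ implies $T(y)\subseteq T(x)$, there is a free point
$x'\in T(x)$. If $x'\notin x+W'$, then $\dir{xx'}$ lies between $\dir{xq}$ and
$\dir{xz}$. If $x'\in x+W'$ and $x'\ne x$, then $x'$ is beyond $f$, in the
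triangle $qlr$, and $x'\approx q$ by (L1). This proves the claim.

Let $v$ be the hub chosen in (H3), and let $W''$ be the wedge with right
boundary $\dir{vq}$. Either $x'=v$, or $x'$ is in the angle $vqr$ and outside
$T(v)$. In both cases $\dir{x'v}\in W''$. Now
$\dir{av}=\dir{ax'}+\dir{x'v}$, and $\dir{ax'}$ is steep. If
$\dir{av}\notin W''$, then $\dir{av}$ lies between $\dir{vq}$ and $\dir{ax'}$,
so all edges of $p,a,v,q$ are within $11^\circ$ of the upward direction. If
$\dir{av}\in W''$, then $\dir{aq}\in W''$. The steep vector $\dir{pa}$ is
counterclockwise of $\dir{aq}$, so it lies in $W''$ too. In both cases
$p,a,v,q$ is angle-monotone.
\end{proof}

From now on $|pb|\ge(1-O(\eps))L$. Call the channel edges from the first one at
$b$ up to $f$ the \emph{rungs} of the pair. The left end of a rung is at
distance at least $(1-O(\eps))L$ from $p$. This follows from (C1) if that end is
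clockwise of $b$; otherwise the rung meets the ray $pb$ at or beyond $b$. Rungs
cross $A$ and are no longer than $f$, so each has one end $\approx p$ and the
other $\approx q$. A left end to the right of $\dir{pq}$ would lie in the
triangle $plr$, contrary to (L1). So $q$ is in the window of $f$, and the
channel up to $f$ is $e_1,\dots,e_k$.

The next hubs are defined for every group of every $p\in S\setminus R$, in the
coordinates above. The \emph{tilt} of a vector $(-s,h)$ with $h>0$ is $s/h$.
\begin{itemize}
\item[(H4)] Take the first channel edge, if any, that crosses $pu$ at height at
least $|pb|/4$. Let it meet the horizontal axis at $(s_0,0)$, and put
$\eta=s_0/(2|pb|)$. For $i=1,\dots,8$, add the first vertex $y$ of the chain for
which $\dir{py}$ has tilt less than $i\eta$.
\end{itemize}

\begin{lemma}\label{lem:high}
If $f$ crosses $pu$ at height at least $|pb|/4$, the pair is served.
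\end{lemma}
\begin{proof}
The edge in (H4) comes no later than $f$, and its tilt is at most $8\eta$. So
the left boundary of the window of $f$ has tilt $\tau<8\eta$. Hence (H4) gives a
hub $y$, found before $f$ is crossed, such that $\dir{py}$ has tilt less than
$\tau+\eta$. The edge $f$ meets the horizontal axis at or beyond $s_0$, the
vector $\dir{pl}$ has tilt at least $\tau$, and $l$ has height at most $2|pb|$.
So $\dir{rl}$ has tilt at least $\tau+\eta$, and Lemma~\ref{lem:step} applies
to $y$.
\end{proof}

The first rung is a side of a home triangle of $p$, and the last is a side of a
home triangle of $q$. So a pair with only one rung is served by
\eqref{eq:common}. Call the tight pairs not covered so far \emph{residual}. For
a triangle $\Delta$ of $\DT(R)$, let $c(\Delta)$ be the number of points of $S$
inside its circumcircle.

\begin{lemma}\label{lem:ladder}
For any $t>0$, all residual pairs can be served by adding a total of
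\[
O\Big(\sum_{p\in S\setminus R}d(p)+\frac1t\sum_{\Delta\in\DT(R)}c(\Delta)^2+t|R|\Big)
\]
hubs.
\end{lemma}
\begin{proof}
Consider a triangle between consecutive rungs of a residual pair. It is an
obtuse triangle of $\DT(R)$, and the rungs are its two longest sides.
Circumradii increase along a flow, and the last such triangle has angle at most
$90^\circ+O(\eps)$ opposite $f$. So each of these circumcircles has diameter
$(1\pm O(\eps))L$, and center within $O(\sqrt\eps)L$ of the midpoint of $pq$.
By (C2) the center is in the first quadrant. It is outside $A$, whose height is
less than $|pb|/4$. Therefore \emph{the center lies beyond $f$}. The rungs cut
each of these disks in noncrossing, nearly parallel chords. The chords are in
channel order, because the perpendicular bisector of $pq$ crosses them in that
order.

Link each obtuse triangle of $\DT(R)$ to its successor in the flow, if the
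successor is obtuse and their common edge is its second longest side. This
partitions the obtuse triangles into paths, which we call \emph{ladders}. Number
the edges along a ladder $f_0,f_1,\dots$, so that its $s$th triangle has second
longest side $f_{s-1}$ and longest side $f_s$. An edge occurs in at most two
ladders. The rungs of a residual pair are $f_i,\dots,f_j$ for an interval
$[i,j]$ of one ladder. To \emph{give an index $s$} to a point means to make both
ends of $f_s$ its hubs. By \eqref{eq:common}, it suffices to give $p$ and $q$ a
common index in $[i,j]$. They already have $i$ and $j$, respectively.

In each ladder, consider the real intervals of all residual pairs. From the
inclusion-maximal ones choose a minimal family $\mathcal J$ with the same union.
No number lies in three members of $\mathcal J$. Call their endpoints
\emph{cuts}. The interval $[i,j]$ of a pair contains at most eight cuts, since by
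maximality a member with an endpoint in $[i,j]$ contains $i$ or $j$. In each
$J\in\mathcal J$, \emph{mark} every $\lambda_J$th index, where
$\lambda_J=\lceil\sqrt{|J|}\rceil$ and $|J|$ is the length of $J$. A point of
$S$ is \emph{special for $J$} if it is inside the circumcircle of the first or
the last triangle of $J$.
\begin{itemize}
\item[(H5)] Whenever $f_s$ is a side of a home triangle of $x$, give $x$ the
eight nearest cuts on each side of $s$. For each $J\in\mathcal J$ containing
$s$, also give $x$ the first index of $J$ and the nearest mark of $J$ on each
side of $s$.

Whenever the interval $[i,j]$ of a residual pair $p,q$ is interior to $J$ and
$p$ is special for $J$, give $p$ all marks of $J$ and all indices within
$\lambda_J$ of $i$. Do the same for $q$, with $j$ in place of $i$.
\end{itemize}

We first show that every residual pair is served. If $[i,j]$ contains a cut,
both points have it. Otherwise $[i,j]$ is interior to some
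$J=[i^*,j^*]\in\mathcal J$. If $p$ is special for $J$, then the two points share
either $j$ or the last mark in $[i,j]$. The case of special $q$ is symmetric.

Suppose neither is special. Then $f_{i^*}$ and $f_{j^*}$ are edges of
$\DT(R\cup\{p,q\})$. Both points have the index $i^*$, so by \eqref{eq:common}
we may assume that $pq$ does not cross $f_{i^*}$. Nor does it cross $f_{j^*}$,
because every $e_s$ is shorter than $f_{j+1}$. Indeed, $e_1,\dots,e_k=f_j$
increase in length. If $k<m$, then by (T2) and (D2) the edges
$e_{k+1},\dots,e_m$ decrease in length, and $e_{k+1}$ is a side of $\Delta_k$
other than its longest side $f_{j+1}$.

We now use the first paragraph for the pair that defines $J$. The midpoint $M$
of $pq$ is near the centers of all the circumdisks of $J$. The segment from
$pq\cap f_j$ to $M$ lies in the circumdisk of the triangle between $f_j$ and
$f_{j+1}$, and it crosses neither $f_{i^*}$ nor $f_{j^*}$. So $M$ lies between
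these two edges. In the first circumdisk of $J$, the chord cut by $pq$ therefore
lies between the chords cut by $f_{i^*}$ and $f_{j^*}$, and is nearly parallel
to them. The center is beyond $f_{j^*}$, so $pq$ separates it from $f_{i^*}$.
By (D1), the ends of $f_{i^*}$ lie in $D(p,q)$, and the pair is served.

It remains to count. The first rule of (H5) adds $O(d(x))$ hubs to $x$. In the
second rule, a point occurs as $p$ with $O(1)$ values of $i$, one per group. It
occurs as $q$ with $O(1)$ values of $j$ for which $k<m$, since then $\Delta_k$
is a home triangle not incident to $q$. It occurs with at most one value of $j$
in $J$ for which $k=m$. For if $j<j'$ were two such values, then the triangle of
$\DT(R\cup\{q\})$ spanned by $q$ and $f_j$ would lie in the circumdisk of the
triangle between $f_j$ and $f_{j+1}$. In that disk the edge $f_{j'}$ of
$\DT(R\cup\{q\})$ separates $q$ from $f_j$, which is impossible.

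So each special point receives $O(\sqrt{|J|})$ hubs from $J$. If $J$ has $c_J$
special points, the cost is $O(c_J\sqrt{|J|})=O(c_J^2/t+t|J|)$. Each triangle
belongs to at most two chosen intervals, and the bound follows by summing.
\end{proof}

Lemmas~\ref{lem:invisible} and~\ref{lem:visible}--\ref{lem:ladder} together give
the result of this section.

\begin{lemma}\label{lem:hubs}
There are hub sets, of total size bounded as in Lemma~\ref{lem:ladder}, that
serve every pair $p,q\in S\setminus R$ for which $D(p,q)$ meets $R$.
\end{lemma}

\section{Angle-Monotone Graphs with Three Hops}
\label{sec:three}

In this section we apply Lemma~\ref{lem:hubs} to random samples of doubly
exponentially decreasing density.

\subsection{Combining the Samples}

We keep the genericity assumption for one more lemma. The \emph{depth} of a pair
$p,q\in S$ is the number of other points of $S$ in $D(p,q)$. Call a pair
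\emph{$k$-close} if it lies in a disk containing at most $k$ points of $S$. For
$k\ge2$ there are $O(nk)$ such pairs~\cite{CS}: in a sample of rate $1/k$, each
becomes a Delaunay edge with probability $\Omega(1/k^2)$, while the expected
number of Delaunay edges is at most $3n/k$.

\begin{lemma}\label{lem:level}
For $2\le t\le n$ there is a graph on $S$ with $O(n)$ edges in which every pair
of depth between $t^{3/2}$ and $t^2$ is joined by an angle-monotone path with at
most three edges.
\end{lemma}
\begin{proof}
Let $R$ contain $F$, and each point of $S$ independently with probability $1/t$.
Take three kinds of edges:
\begin{enumerate}
\item from each $p\in S\setminus R$ to its hubs in $S$;
\item the $(t^2+2)$-close pairs with both points in $R$;
\item the pairs in the given range of depths whose diametral disks miss $R$.
\end{enumerate}
Consider a pair $p,q$ in the range whose disk meets $R$. If $p,q\notin R$,
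Lemma~\ref{lem:hubs} gives a path $p,u,v,q$. Since $u,v\in D(p,q)$, either $u=v$
or $uv$ is an edge of the second kind. If $p\notin R$ and $q\in R$, shrink
$D(p,q)$ towards $p$ to find a Delaunay neighbor $u\in N(p)\cap D(p,q)$, and use
$p,u,q$. If both points are in $R$, they are adjacent.

The expected numbers of edges of the second and third kinds are $O(nt^2)/t^2$
and $O(nt^2)e^{-\sqrt t}$, which are both $O(n)$. For the first kind we bound
the three terms in Lemma~\ref{lem:ladder}. Clearly $t\,\mathbb E|R|=O(n)$. Next,
$R\cup\{p\}$ is distributed as $R$ conditioned on $p\in R$, so
\[
\mathbb E\sum_{p\in S\setminus R}d(p)\le
t\,\mathbb E\sum_{p\in R\cap S}\deg_{H(R)}(p)=O(t\,\mathbb E|R|)=O(n).
\]
Finally, consider a triangle on $S\cup F$ with $a\le3$ vertices in $S$, whose
circumcircle encloses $c$ points of $S$ and none of $F$. It belongs to $\DT(R)$
with probability $t^{-a}(1-1/t)^c$, and
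\[
c^2\,t^{-a}\Big(1-\frac1t\Big)^c=O(t^2)\cdot(2t)^{-a}\Big(1-\frac1{2t}\Big)^c .
\]
So $\mathbb E\sum_\Delta c(\Delta)^2$ is $O(t^2)$ times the expected number of
Delaunay triangles at rate $1/(2t)$, which gives $O(nt)$. The expected size of
the graph is therefore $O(n)$.
\end{proof}

\begin{theorem}\label{thm:main}
Every set of $n$ points in the plane admits a graph with $O(n\log\log n)$ edges
in which every two points are joined by an angle-monotone path of width
$90^\circ$ with at most three edges. Some point sets require
$\Omega(n\log\log n)$ edges.
\end{theorem}
\begin{proof}
First let $S$ be generic. Put $t_i=2^{(4/3)^i}$, so that $t_{i+1}^{3/2}=t_i^2$.
Take the union of the graphs of Lemma~\ref{lem:level} for $t_0,t_1,\dots$,
stopping when $t_i^2\ge n$. This uses $O(\log\log n)$ graphs. Add the $O(n)$
pairs of depth at most $2$ as edges.

An arbitrary set $S$ is a limit of generic labeled sets. Along a subsequence,
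the labeled graph and the path chosen for each pair are constant. A path is
angle-monotone exactly when its edge vectors have pairwise nonnegative inner
products. This condition is closed, so the same graph works for $S$.

The lower bound is the known one for a line~\cite{AS,BTS}; we recall the
argument. Let $g(n)$ be the minimum size for $n$ collinear points. For even
$k\ge4$, divide $k^2$ points into $k$ consecutive blocks of size $k$. Monotone
paths between points of a block stay in the block, so each block contains at
least $g(k)$ edges. If in half of the blocks every point has an edge to another
block, there are at least $k^2/4$ edges between blocks. Otherwise half of the
blocks contain a point with no such edge. A three-hop path between two of these
points has its middle edge between their blocks, so there are at least
$\binom{k/2}{2}\ge k^2/16$ edges between blocks. Thus
$g(k^2)\ge k\,g(k)+k^2/16$. This gives the bound for $n=2^{2^i}$, and for other
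$n$ we use disjoint blocks of the largest such size.
\end{proof}

\subsection{Further Observations}

The graphs of Theorem~\ref{thm:main} are increasing-chord graphs. On a line,
increasing-chord paths are monotone, so $\Theta(n\log\log n)$ is also the
optimal size for three-hop increasing-chord graphs.

For two hops, any intermediate point in the diametral disk will do, and the
usual analysis of random Delaunay insertion~\cite{CS,GKS} is enough.

\begin{theorem}\label{thm:two}
For angle-monotone paths with at most two edges, $O(n\log n)$ edges always
suffice and $\Omega(n\log n)$ edges are sometimes necessary.
\end{theorem}
\begin{proof}
As before we may assume that $S$ is generic. Order it randomly as
$p_1,\dots,p_n$. For $i<j$, include $p_ip_j$ if it is a Delaunay edge of
$\{p_1,\dots,p_i,p_j\}$. By symmetry this has probability at most $6/i$, so the
expected size is $O(n\log n)$. Given $p,q$, let $z$ be the earliest point in
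$D(p,q)$. Shrinking this disk shows that each of $p,q$ is equal or adjacent to
$z$.

For the lower bound, split $n$ collinear points into halves. If each half had a
point with no edge to the other half, these two points would be more than two
hops apart. So at least $\lfloor n/2\rfloor$ edges join the halves, and we
recurse.
\end{proof}

\section{Open Questions}
\begin{enumerate}
\item On a line, four hops need only $\Theta(n\log^*n)$ edges, and the bound
continues down the inverse Ackermann hierarchy as more hops are
allowed~\cite{AS,BTS}. Is the same true in the plane? We have not been able to
prove this. Lemma~\ref{lem:hubs} cannot simply be iterated, because a path
replacing the middle edge must respect the wedge of the two outer edges.
\item Can the graph of Theorem~\ref{thm:main} be constructed in near-linear
time, and can its paths be found by a $1$-local routing algorithm?
\end{enumerate}

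\end{document}
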